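# Homotopy types of directed flag complexes of tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transitive subsets of a tournament form a simplicial complex, its directed flag complex. We study which homotopy types arise in this way. We show that the directed flag complex of every tournament is a suspension, and that the double suspension of every finite complex occurs. Among $n$-connected complexes of dimension at most $3n-1$, exactly the suspensions occur. In contrast, we find two obstructions outside this range. Certain iterated Steenrod squares always vanish, and the odd torsion of the second homology group has rank bounded by an absolute constant, although all higher homology groups are unrestricted. We also show that the complex of every sectionable tournament is a wedge of spheres, which was left open by Deniz.

## 1 Introduction

Tournaments record the outcome of a complete round of pairwise comparisons, and so they arise in voting theory and in ranking problems. The comparisons within a set of vertices come from a ranking precisely when that set is transitive. The transitive sets form a simplicial complex, whose topology describes how these partial rankings fit together. This is the directed flag complex, now a standard tool for analysing neuronal networks [14]. In the literature on tournaments it is also called the acyclic complex.

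To interpret such an invariant, one should know which values it can take. Which spaces are homotopy equivalent to the directed flag complex of a tournament? Which homology groups can occur?

For arbitrary digraphs there is no restriction, since every simplicial complex can be recovered from its face poset. Tournaments are more rigid, because every pair of vertices spans an edge and so subdivision is unavailable.

Burzio and Demaria characterised the tournaments whose complex is not simply connected [5]. Govc proved that the fundamental group is always free and determined the homotopy types in a large census of small tournaments [10]. All of these were wedges of spheres and Moore spaces, and we know of no earlier example of any other kind. Deniz proved that 3-sectionable tournaments give wedges of spheres [7], but left the general sectionable case open [8].

Our approach is modelled on a result for undirected graphs. Independence complexes of bipartite graphs realise all suspensions [12], and those of triangle-free graphs are always suspensions [2]. We adapt both arguments, and use the one-step homotopies of [6] to move vertices. The obstructions in Section 5 have no counterpart in that result.

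### 1.1 Summary

Call a space *realisable* if it is homotopy equivalent to the directed flag complex of a tournament. For homotopy types of finite complexes, we prove that

$$\{\text{double suspensions}\}\subsetneq\{\text{realisable spaces}\}\subsetneq\{\text{suspensions}\}.$$

The second inclusion is Theorem 3.2. The first comes from an explicit construction (Theorem 4.1), which also realises spaces such as $\Sigma\mathbb{CP}^2$ that are not wedges of Moore spaces. In particular, simply connected tournament complexes have arbitrary homology in degrees at least $3$ (Corollary 4.3).

For $n$-connected complexes of dimension at most $3n-1$, being a suspension is both necessary and sufficient (Theorem 4.6). In Section 4.3, we reduce the classification of realisable spaces to the simply connected case, and settle the question on sectionable tournaments.

Finally, in Section 5, we give two obstructions. The first excludes some $n$-connected suspensions for every $n$ (Corollary 5.2). The second bounds the rank of the odd torsion of $H_2$ (Theorem 5.3), and shows that the range in Theorem 4.6 is sharp when $n=1$. We do not obtain a necessary and sufficient condition beyond that range, nor the exact list of groups that occur as $H_2$.

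### 1.2 Notation

Tournaments and complexes are finite, and tournaments are non-empty. Homology is integral unless stated otherwise. We write $\Sigma$ for suspension, $*$ for join and $\operatorname{Cone}(f)$ for the mapping cone. The quotient $W/\emptyset$ is $W$ with a disjoint base point. Given a simplicial complex $X$ and a vertex set $U$, the induced subcomplex is $X[U]$.

## 2 Tournaments and their flag complexes

### 2.1 Positions and homotopies

In a tournament, we write $v\to w$ for an arc and say that $v$ *dominates* $w$. We write $v\to^{=}w$ if $v=w$ or $v\to w$. For vertex sets, $A\Rightarrow B$ means that $a\to b$ for all $a\in A$ and $b\in B$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$, and $N^\pm[v]=N^\pm(v)\cup\{v\}$.

**Definition 2.1.** Let $T$ be a tournament.

1. The *directed flag complex* $\operatorname{dFl}(T)$ is the simplicial complex of transitive subsets of $T$. We write a simplex as $v_0\dots v_k$, where $v_i\to v_j$ for $i<j$.
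2. A vertex $z$ outside $v_0\dots v_k$ has *position $i$* with respect to this simplex if $v_j\to z$ for $j<i$ and $z\to v_j$ for $j\ge i$.

**Remark 2.2.** A vertex $z$ extends a simplex $\sigma$ if and only if it has a position. Two vertices $z,z'$ extend $\sigma$ together if their positions are equal, or if $z$ has the smaller position and $z\to z'$.

A *digraph map* is a vertex map which preserves the relation $\to^=$. The following is the one-step homotopy of [6, §5.2], whose other hypotheses hold automatically in a tournament.

**Lemma 2.3.** *Let $f,g\colon T\to T'$ be digraph maps of tournaments such that $v\to^= w$ implies $f(v)\to^= g(w)$. Then $f$ and $g$ induce homotopic maps $\operatorname{dFl}(T)\to\operatorname{dFl}(T')$.*

*Proof.* For every simplex $v_0\dots v_k$ and every $i$, the set $\{f(v_0),\dots,f(v_i),g(v_i),\dots,g(v_k)\}$ is transitive. This defines a simplicial map on the standard triangulation of $\operatorname{dFl}(T)\times[0,1]$. ∎

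Given a tournament $R$ on $\{1,\dots,k\}$, the *composition* $R(T_1,\dots,T_k)$ is the disjoint union of the tournaments $T_i$, with $T_i\Rightarrow T_j$ whenever $i\to j$.

**Corollary 2.4.** *If every $T_i$ is transitive, then the projection $R(T_1,\dots,T_k)\to R$ induces a homotopy equivalence.*

*Proof.* Sending $i$ to the source of $T_i$ defines a section. The composite of the projection and the section is homotopic to the identity, by Lemma 2.3. ∎

### 2.2 Absorbing sets

**Definition 2.5.** A vertex set $S$ is *absorbing* if every vertex outside $S$ dominates some vertex of $S$.

A simplicial complex is *$r$-conic* if every subcomplex with at most $r$ vertices lies in the closed star of a vertex [3]. By a theorem of Barmak, an $r$-conic complex is $(\lfloor r/2\rfloor-1)$-connected for $r\geq 2$ (see [9, §6]).

**Lemma 2.6.** *If $\operatorname{dFl}(T)$ is not $k$-connected, then $T$ has an absorbing set with at most $2k+2$ vertices.*

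*Proof.* Otherwise, every set of at most $2k+2$ vertices has a common out-neighbour, and so $\operatorname{dFl}(T)$ is $(2k+2)$-conic. ∎

## 3 Desuspending the flag complex

**Definition 3.1.** Let $X=\operatorname{dFl}(T)$, fix a vertex $x$, and put $A=N^+(x)$ and $B=N^-(x)$.

1. Let $W\subseteq X[A]\times X[B]$ be the union of the cells $\sigma\times\tau$, with $\sigma$ and $\tau$ non-empty, such that $\sigma\cup\tau$ is transitive.
2. Let $W^+$ and $W^-$ be the subcomplexes formed by the cells with $\sigma\Rightarrow\tau$ and $\tau\Rightarrow\sigma$, respectively.

**Theorem 3.2.** *For every tournament $T$ and vertex $x$, we have $\operatorname{dFl}(T)\simeq\Sigma(W/W^-)$.*

*Proof.* The closed star $\operatorname{st}(x)$ is contractible and consists of the simplices which contain no arc from $A$ to $B$. Every other simplex avoids $x$ and meets both $A$ and $B$. Consider the map

$$W\times[0,1]\to X,\qquad (p,q,t)\mapsto(1-t)p+tq.$$

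It sends $(W\times\{0,1\})\cup(W^-\times[0,1])$ into $\operatorname{st}(x)$, and maps the complement bijectively onto $X\setminus\operatorname{st}(x)$. Hence, it induces a continuous bijection from the reduced suspension of $W/W^-$ to $X/\operatorname{st}(x)$. Both spaces are compact Hausdorff, so this is a homeomorphism. Finally, $X/\operatorname{st}(x)\simeq X$. ∎

**Corollary 3.3.** *All cup products of positive-degree classes vanish in $\operatorname{dFl}(T)$. Moreover, the fundamental group is trivial or infinite cyclic.*

*Proof.* The first statement holds in any suspension. For the second, it suffices to show that at most one component of $W$ is disjoint from $W^-$.

Suppose that $(a,b)$ and $(a',b')$ are vertices in two such components, so that $a\to b$ and $a'\to b'$. If $a=a'$, then they are joined by the edge $\{a\}\times\{b,b'\}$. Otherwise, we may assume that $a\to a'$. Then $\{a,a',b\}$ is transitive, so $(a,b)$ is joined to $(a',b)$. If $b\to a'$, then this vertex lies in $W^-$. If $a'\to b$, then it equals or is joined to $(a',b')$. Each case is a contradiction. ∎

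## 4 Realising suspensions

### 4.1 The construction

**Theorem 4.1.** *Let $R$ be a tournament on $n$ vertices, and let $D\subseteq\operatorname{dFl}(R)$ be a non-empty subcomplex with $m$ facets. There is a tournament $T$ on $n+m+2$ vertices such that*

$$\operatorname{dFl}(T)\simeq\Sigma\big(\operatorname{dFl}(R)/D\big).$$

*Proof.* Let $\sigma_1,\dots,\sigma_m$ be the facets of $D$. Add to $R$ a vertex $x$ and a set $A=\{y,a_1,\dots,a_m\}$, with the following arcs:

1. $R\Rightarrow\{x\}\Rightarrow A$;
2. $y$ dominates every other vertex except $x$;
3. $a_i\to a_j$ for $i<j$;
4. for $b\in R$, we have $b\to a_i$ if $b\in\sigma_i$, and $a_i\to b$ otherwise.

Deleting $x$ from $\operatorname{dFl}(T)$ leaves a cone with apex $y$. Therefore, $\operatorname{dFl}(T)\simeq\Sigma\operatorname{lk}(x)$.

The link consists of the sets $\tau\cup\rho$, where $\tau\subseteq R$ is transitive, $\rho\subseteq A$ and $\tau\Rightarrow\rho$. For a non-empty $\tau\in D$, put $A_\tau=\{a_i\mid\tau\subseteq\sigma_i\}$. Let $L$ be the union of the full simplex on $A$ and all the simplices $\tau\cup A_\tau$. Then

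$$\operatorname{lk}(x)=\operatorname{dFl}(R)\cup L\quad\text{and}\quad \operatorname{dFl}(R)\cap L=D.$$

Remove from $L$ the simplices containing $\tau$, for each non-empty $\tau\in D$ in order of decreasing dimension. At its turn, the link of $\tau$ is the non-empty simplex $A_\tau$, so each removal is a collapse. What remains is the simplex on $A$. Hence, $L$ is contractible and $\operatorname{lk}(x)\simeq\operatorname{lk}(x)/L=\operatorname{dFl}(R)/D$. ∎

**Corollary 4.2.** *Let $D$ be a non-empty simplicial complex with $n$ vertices and $m$ facets.*

1. *The space $\Sigma^2D$ is realised by a tournament on $n+m+2$ vertices.*
2. *If $Y$ is realisable and $f\colon D\to Y$ is continuous, then $\Sigma\operatorname{Cone}(f)$ is realisable.*

*Proof.* For the first point, take $R$ to be transitive on the vertices of $D$. Then $\operatorname{dFl}(R)$ is a simplex and $\operatorname{dFl}(R)/D\simeq\Sigma D$.

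For the second, we may assume that $Y=\operatorname{dFl}(R_0)$ and, after subdividing $D$, that $f$ is simplicial. Form $R$ by replacing each vertex $w$ of $R_0$ with a transitive tournament on $\{w\}\sqcup f^{-1}(w)$. Then $D$ is a subcomplex of $\operatorname{dFl}(R)$, and the homotopy equivalence of Corollary 2.4 restricts to $f$ on $D$. Thus, $\operatorname{dFl}(R)/D\simeq\operatorname{Cone}(f)$. ∎

**Corollary 4.3.** *Let $G_2,\dots,G_k$ be finitely generated abelian groups such that the torsion subgroup of $G_2$ is cyclic. There is a tournament whose complex is simply connected, has $H_j\cong G_j$ for $2\le j\le k$, and has no higher homology.*

*Proof.* Write $G_2=\mathbb Z^r\oplus\mathbb Z/m$ with $m\ge1$. Let $M$ be a wedge of $r$ copies of $S^0$ and of Moore spaces, chosen so that $H_{j-2}(M)\cong G_j$ for $3\le j\le k$. The circle is realised by the cyclic triangle. Let $f\colon S^1\vee M\to S^1$ have degree $m$ on $S^1$ and be constant on $M$. Then $\Sigma\operatorname{Cone}(f)\simeq M(\mathbb Z/m,2)\vee\Sigma^2M$, as required. ∎

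**Example 4.4.** Replace each vertex of the cyclic triangle with a transitive tournament on $m$ vertices, and let $D$ be a $3m$-cycle which winds $m$ times around the result. Theorem 4.1 realises $M(\mathbb Z/m,2)$ on $6m+2$ vertices. In particular, torsion occurs on $14$ vertices.

Next, applying Corollary 4.2 to the Hopf map $S^3\to S^2$ realises $\Sigma\mathbb{CP}^2$. Here, $Sq^2$ is non-zero on $H^3(-;\mathbb F_2)$. This operation vanishes in every wedge of Moore spaces, and also in every double suspension, because $Sq^2$ is zero on classes of degree $1$.

**Remark 4.5.** Given $k$ and the facets of a simplicial complex, it is NP-hard to decide whether $H_k$ is non-zero [1]. By Corollary 4.2, the same holds when the input is a tournament. For general digraphs, see [15].

### 4.2 The metastable range

**Theorem 4.6.** *Let $n\ge1$ and let $X$ be an $n$-connected finite complex of dimension at most $3n-1$. Then $X$ is realisable if and only if it is homotopy equivalent to the suspension of a finite complex.*

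*Proof.* Necessity is Theorem 3.2. If $n=1$, then $X$ is a wedge of $2$-spheres and so is a double suspension.

Suppose that $n\ge2$ and $X\simeq\Sigma K$. Then $K$ is connected and $H_1(K)=0$. The plus construction [11, Proposition 4.40] does not change the homotopy type of $\Sigma K$, so we may assume that $K$ is simply connected. By [11, Proposition 4C.1], we may also assume that its cells, apart from the base point, have dimensions between $n$ and $3n-2$.

Let $Y$ be the $(2n-2)$-skeleton of $K$. By the Freudenthal theorem, applied cell by cell, a complex with cells in dimensions between $k\ge2$ and $2k-1$ is the suspension of a complex with cells one dimension lower. For $n\geq3$ we can apply this twice to $Y$, and for $n=2$ the space $Y$ is a wedge of $2$-spheres. In either case, $Y$ is a double suspension and hence realisable.

We now attach the remaining cells in order of dimension. We claim that each stage is equivalent to $\operatorname{Cone}(f)$ for some $f\colon D\to Y$, with $D$ finite and $(2n-3)$-connected. Initially, $D$ is a point. Let $M_f$ be the mapping cylinder, and note that the pair $(M_f,D)$ is $(n-1)$-connected. By [11, Proposition 4.28], the map

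$$\pi_{j-1}(M_f,D)\to\pi_{j-1}(\operatorname{Cone}(f))$$

is surjective for $j\le3n-2$. Lift the attaching map of the next cell, of dimension $j$, to a map $(D^{j-1},S^{j-2})\to(M_f,D)$. This attaches a $(j-1)$-cell to $D$ and extends $f$ over it, and the new mapping cone is the next stage. Since $j-1\ge2n-2$, the complex $D$ remains $(2n-3)$-connected. The claim follows, and Corollary 4.2 completes the proof. ∎

### 4.3 Complexes that are not simply connected

Let $R_{2r+1}$ be the tournament on $\mathbb Z/(2r+1)$ in which $i$ dominates $i+1,\dots,i+r$. Its complex is homotopy equivalent to a circle for every $r\geq1$ [8, §3]. Burzio and Demaria proved that $\operatorname{dFl}(T)$ fails to be simply connected exactly when $T=R_{2r+1}(T_1,\dots,T_{2r+1})$ for some $r\ge1$ [5].

**Proposition 4.7.** *If $T=R_{2r+1}(T_1,\dots,T_{2r+1})$ with $r\ge1$, and $X_i=\operatorname{dFl}(T_i)$, then*

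$$\operatorname{dFl}(T)\simeq S^1\vee\bigvee_i\Sigma(X_i*\dots*X_{i+r-1})\vee\bigvee_i(X_i*\dots*X_{i+r}).$$

*Proof.* We use the following fibre theorem [4, §2]. Let $f\colon P\to Q$ be a map of finite posets, where $Q$ and every fibre $f^{-1}(Q_{\le q})$ are connected. If every inclusion $f^{-1}(Q_{<q})\to f^{-1}(Q_{\le q})$ is null-homotopic, then

$$P\simeq Q\vee\bigvee_{q}f^{-1}(Q_{\le q})*Q_{>q}.$$

Apply this to the face posets of $\operatorname{dFl}(T)$ and $L=\operatorname{dFl}(R_{2r+1})$. The fibre over $\sigma$ is the join of the $X_i$ with $i\in\sigma$. Choose a vertex in each of these factors. The union of their closed stars is contractible, since all intersections of these stars are cones, and it contains every proper sub-join. Thus, the theorem applies, and it remains to compute the links in $L$.

The facets of $L$ are the intervals of $r+1$ consecutive vertices. If $\sigma$ has source $i$ and sink $j$, then every facet containing $\sigma$ contains the interval $[i,j]$. Hence, the link is a cone unless $\sigma=[i,j]$. In that case, put $\ell=r+1-|\sigma|$. The link is the union of the simplices

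$$[i-a,i-1]\cup[j+1,j+\ell-a],\qquad 0\le a\le\ell.$$

It is empty for $\ell=0$ and consists of two points for $\ell=1$. For $\ell\ge2$, each of these simplices meets the union of its predecessors in a non-empty face, so the link is contractible. ∎

Following [8], a tournament is *sectionable* if it is transitive or has the form $R_{2r+1}(T_1,\dots,T_{2r+1})$ with every $T_i$ sectionable. Joins and suspensions of wedges of spheres are wedges of spheres, so induction gives the following.

**Corollary 4.8.** *The directed flag complex of a sectionable tournament is homotopy equivalent to a wedge of spheres.*

**Corollary 4.9.** *The realisable spaces form the smallest class of homotopy types which contains the simply connected realisable spaces and is closed under*

$$(X_1,X_2,X_3)\mapsto S^1\vee\Sigma(X_1\vee X_2\vee X_3)\vee(X_1*X_2)\vee(X_2*X_3)\vee(X_3*X_1).$$

*Proof.* This operation is the case $r=1$ of Proposition 4.7. By induction on the number of vertices, it remains to treat $r\ge2$. Every $X_i$ is a suspension, so in this case $\operatorname{dFl}(T)\simeq S^1\vee\Sigma Z$, where $Z$ is a double suspension of a non-empty complex. By Corollary 4.2, $Z$ is realisable. It is also simply connected, so we apply the operation to $Z$ and two points. ∎

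## 5 Obstructions

### 5.1 Iterated Steenrod squares

In this subsection, cohomology has coefficients in $\mathbb F_2$.

**Theorem 5.1.** *Let $X=\operatorname{dFl}(T)$, let $n\ge1$, and suppose that $2^j\ge8n+13$. Then $Sq^{2^{j-1}n}\cdots Sq^{2n}Sq^{n}$ vanishes on $H^{n+1}(X)$.*

*Proof.* We may assume that $H^{n+1}(X)\ne0$. By Lemma 2.6, there is an absorbing set $S$ with $|S|\le2n+4$. Choose $x\in S$ and adopt the notation of Definition 3.1. Steenrod squares commute with suspension, and the given operation sends a class $u$ of degree $n$ to $u^{2^j}$. By Theorem 3.2, it suffices to show that $u^{8n+13}=0$ for every $u\in H^n(W,W^-)$. Let $\bar u$ denote the image of $u$ in $H^n(W)$.

**Claim 1.** *The class $\bar u^{8n+12}$ vanishes on $W^+$.*

*Proof of claim.* No vertex of $A$ dominates $x$, so the sets $A\cap N^-[z]$, for $z\in S\setminus\{x\}$, cover $A$. Let $A'$ be one of these, and let $B'$ be either $B\cap N^+[z]$ or $B\cap N^-[z]$. The points $(p,q)\in W^+$ which give positive weight to both $A'$ and $B'$ form an open set, which deformation retracts onto

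$$P=W^+\cap(X[A']\times X[B']).$$

There are at most $4n+6$ such open sets, and they cover $W^+$.

For every cell $\sigma\times\tau$ of $P$, the set $\sigma\cup\tau\cup\{z\}$ is transitive. If $z\in A$, then moving $p$ linearly to $z$ deforms $P$, within $W$, into $\{z\}\times X[B']$. If $z\in B$, then moving $q$ to $z$ deforms it into $X[A']\times\{z\}$. In either case, $\bar u^2$ vanishes on $P$, by Corollary 3.3. A product of classes, one vanishing on each member of an open cover, is zero. The claim follows. ∎

Let $U^\pm$ be the union of the open cells of $W$ that have a vertex in $W^\pm$. These two open sets cover $W$.

**Claim 2.** *The inclusions $W^\pm\subseteq U^\pm$ are homotopy equivalences.*

*Proof of claim.* The set $U^+$ deformation retracts onto the order complex of its cells. By Quillen's fibre lemma [13], it suffices to show that, for each cell $\sigma\times\tau$ of $U^+$, the poset of its faces in $W^+$ is contractible. Let $a$ be the source of $\sigma$ and $b$ the sink of $\tau$. The zig-zag

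$$(\sigma',\tau')\le(\sigma'\cup a,\tau')\ge(a,\tau')\le(a,\tau'\cup b)\ge(a,b)$$

stays in this poset and contracts it. The argument for $W^-$ is symmetric. ∎

Thus, $u$ lifts to $H^*(W,U^-)$ and $\bar u^{8n+12}$ lifts to $H^*(W,U^+)$. Their product $u^{8n+13}$ comes from $H^*(W,U^+\cup U^-)=0$. ∎

**Corollary 5.2.** *For every $n\ge1$, there is a finite $n$-connected suspension which is not realisable. For example, $\Sigma\mathbb{RP}^{32}$ is not realisable.*

*Proof.* All powers of the fundamental class of $K(\mathbb Z/2,n)$ are non-zero. Suspend a sufficiently large finite skeleton. ∎

### 5.2 Torsion in degree two

Corollary 4.3 leaves only one homology group in question. The following result shows that this group really is constrained.

**Theorem 5.3.** *There is a constant $C$ such that, for every tournament $T$, the group $2\cdot\operatorname{Tors}H_2(\operatorname{dFl}(T))$ can be generated by $C$ elements.*

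The plan is to discard a subgroup with boundedly many generators, after which every relation between triangles has only two terms. Throughout, *bounded* means bounded by an absolute constant. Let $X=\operatorname{dFl}(T)$ and assume that $H_2(X)\ne0$. By Lemma 2.6, we can fix an absorbing set $S$ with $|S|\le6$.

**Definition 5.4.**

1. The *type* of a vertex $v\notin S$ is the non-empty set $N^+(v)\cap S$. The vertices of type $\alpha$ form a *class* $V_\alpha$. For each class, fix $s_\alpha\in\alpha$.
2. Two vertices are *antipodal* if their types are complementary in $S$.
3. A triangle is *plain* if two of its vertices lie in one class, and the third is not an antipodal vertex lying between them in the order of the triangle.

**Lemma 5.5.** *There is a subcomplex $X_0\subseteq X$, with $H_2(X_0)$ generated by boundedly many elements, which contains every plain triangle. It also contains the triangle $p\,s_\alpha\,q$ for every arc $p\to q$ between antipodal vertices with $p\in V_\alpha$.*

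*Proof.* Let $X_0$ be the union of the following pieces.

1. The complex $X[S]$.
2. For each class, the join of $X[V_\alpha]$ with the discrete set $S$.
3. For each unordered pair of distinct, non-complementary types, the cone $s*X[V_\alpha\cup V_\beta]$. Here, $s\in S$ is chosen to lie in both or neither of $\alpha$ and $\beta$.
4. For each ordered pair of complementary types, the cone with apex $s_\alpha$ over those simplices of $X[V_\alpha\cup V_\beta]$ which have no arc from $V_\beta$ to $V_\alpha$.

These are subcomplexes of $X$, and they contain the required triangles.

A piece of the third or fourth kind, with apex $s$, meets the union of the other pieces in the cone $s*(X[V_\alpha]\sqcup X[V_\beta])$. Hence, these pieces can be omitted without changing the homotopy type. The remaining pieces meet only in vertices of $S$, so $H_2(X_0)$ is the direct sum of their second homology groups. For a piece of the second kind, this group is $H_1(X[V_\alpha])^{|S|-1}$. By Corollary 3.3, it needs at most five generators. ∎

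**Definition 5.6.** For a vertex set $U\supseteq S$, put

$$Q(U)=C_2(X)\big/\big(\partial C_3(X)+C_2(X_0)+C_2(X[U])\big).$$

A tetrahedron is *paired over $U$* if two of the four terms of its boundary sum to zero in $Q(U)$. The other two terms then do so as well.

**Proposition 5.7.** *There is a set $U\supseteq S$ of bounded size over which every tetrahedron is paired.*

*Proof.* Put $U_0=S$. If some tetrahedron is not paired over $U_{i-1}$, then call it $\tau_i$ and put $U_i=U_{i-1}\cup\tau_i$. It suffices to bound the length of this process.

List the vertices of each $\tau_i$ in order. Colour each pair $i<j$ by the pattern of equalities and arcs among the vertices of $S$, $\tau_i$ and $\tau_j$. There are boundedly many colours. If the process runs for long enough, then Ramsey's theorem gives eleven tetrahedra, all of whose pairs have the same colour. Index them by *times* $1,\dots,11$.

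Let $\tau$ be the tetrahedron at time $6$, and let $U$ be the set over which it was chosen to be unpaired. This set contains the tetrahedra at times $1,\dots,5$. We will show that $\tau$ is paired over $U$, which is a contradiction. Let $u(a,b,c)\in Q(U)$ denote the class of an oriented triangle, so that $u$ is an alternating $2$-cocycle on $X$.

Each vertex $v$ of $\tau$ has a copy $v^t$ at time $t$, with $v^6=v$. Either all copies coincide and we call $v$ *constant*, or they are all distinct and we call $v$ *local*. By the choice of colouring, the following hold.

- Copies of local vertices are pairwise distinct, and avoid $S$ and the constant vertices.
- All copies of a local vertex have the same type, and the same arcs to the constant vertices.
- For local $v$ and $w$, the arc between $v^t$ and $w^{t'}$ depends only on $v$, $w$ and the sign of $t-t'$.

If the $j$th vertex $v$ of $\tau$ is local, then exactly one of $v^{5-j}$ and $v^{7+j}$ dominates $v$. Call this copy $v^\uparrow$, and the other $v^\downarrow$. The *external* vertices are these copies, the constant vertices and the vertices of $S$.

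**Claim 1.** *Consider a triangle whose vertices are copies of vertices of $\tau$ or lie in $S$. If no two of its copies of local vertices have the same time, then $u$ vanishes on it.*

*Proof of claim.* Suppose that $v$ and $v'$ lie in one class and have the same arcs to $w$ and to $z$. If $\{v,w,z\}$ is a triangle, then $\{v,v',w,z\}$ is a tetrahedron whose two faces containing $v$ and $v'$ are plain. Hence,

$$u(v,w,z)=u(v',w,z).\tag{1}$$

Using (1), move the copies of local vertices to times $1,2,3$, earliest first, preserving their order in time. The resulting triangle lies in $X[U]$. ∎

Call an arc $p\to q$ between local vertices *backward* if $q^t\to p^{t'}$ for all $t\ne t'$. Define an alternating $1$-cochain $\nu$ by $\nu(p,q)=u(p,q,p^\downarrow)$ on backward arcs, and by zero on all other edges. Put $u'=u-\delta\nu$, and call a backward arc *special* if $\nu(p,q)\neq0$.

**Claim 2.** *For each arc $p\to q$ between local vertices, there is an element $\mu(p,q)\in Q(U)$ with the following properties.*

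1. *If an external vertex $z$ has position $0$ or $2$ with respect to $pq$, then $u'(p,q,z)=0$. If it has position $1$, then $u'(p,z,q)=\mu(p,q)$.*
2. *If the arc is not backward, then $\mu(p,q)=0$.*
3. *If the arc is special, then $p$ and $q$ are antipodal, some vertex of $S$ has position $1$, and $\mu(p,q)=\nu(p,q)$.*

*Proof of claim.* If the arc is not backward, then $p^5$ or $p^7$ dominates $q$. By (1), we can replace $p$ with this copy, and then Claim 1 gives $u(p,q,z)=0$.

Suppose that the arc is backward. If $z$ and $z'$ are external and $\{p,q,z,z'\}$ is a tetrahedron, then Claim 1 and the cocycle identity give $u(p,q,z)=u(p,q,z')$. By Remark 2.2, this value therefore depends only on the position of $z$. Moreover, $q^\uparrow$ has position $0$, $p^\downarrow$ has position $2$, and $q^\uparrow\to p^\downarrow$. Hence, positions $0$ and $2$ both give the value $\nu(p,q)$. This proves the first property, where we put $\mu(p,q)=0$ if position $1$ does not occur.

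Finally, the triangle $p\,q\,p^\downarrow$ is plain unless $p$ and $q$ are antipodal. In that case, $u(p,s_\alpha,q)=0$ by Lemma 5.5, where $\alpha$ is the type of $p$. Thus, $u'(p,s_\alpha,q)=\nu(p,q)$. ∎

Call a triangular face of $\tau$ *exceptional* if $u'$ is non-zero on it.

**Claim 3.** *There are at most two exceptional faces. If an exceptional face contains exactly one special arc, then $u$ vanishes on it.*

*Proof of claim.* Form a new tournament $\tau^*$ on the vertices of $\tau$, by reversing each arc $v\to w$ between local vertices for which $w\to v^\downarrow$ and $w^\uparrow\to v$. In particular, all backward arcs are reversed. A tournament on four vertices has at most two cyclic triangles. For the first statement, it therefore suffices to show that every exceptional face is cyclic in $\tau^*$.

Let $pqr$ be an exceptional face. If it has a constant vertex, then Claims 1 and 2 show that $q$ is constant, $p\to r$ is backward and $u'(p,q,r)=\mu(p,r)$. The face is then cyclic in $\tau^*$. If $p\to r$ is special, then $u(p,q,r)=\mu(p,r)-\nu(p,r)=0$.

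Now assume that $p$, $q$ and $r$ are local. If an external vertex $z$ extends $pqr$, then the cocycle identity and Claim 2 give

$$u'(p,q,r)=\begin{cases}0&\text{if $z$ has position $0$ or $3$,}\\ \mu(p,r)-\mu(p,q)&\text{if $z$ has position $1$,}\\ \mu(p,r)-\mu(q,r)&\text{if $z$ has position $2$.}\end{cases}\tag{2}$$

In particular, no external vertex has position $0$ or $3$. We split into two cases.

**Case 1:** Suppose that $p\to q$ or $q\to r$ is backward.

If $p\to q$ is backward, then $q\to p^\downarrow$, so $p^\downarrow$ has position $2$. Hence, $p\to r$ is neither reversed nor backward, and (2) gives $u'(p,q,r)=-\mu(q,r)$. This is non-zero, so $q\to r$ is backward.

Likewise, if $q\to r$ is backward, then $r^\uparrow$ has position $1$. This gives $u'(p,q,r)=-\mu(p,q)$, so $p\to q$ is backward.

Therefore, both arcs are backward, both formulae hold, and the face is cyclic in $\tau^*$. If exactly one of the two arcs is special, then $\delta\nu(p,q,r)$ equals $\mu$ of that arc, and so $u(p,q,r)=0$.

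**Case 2:** Suppose that neither $p\to q$ nor $q\to r$ is backward.

If $p^\downarrow$ had position $1$ or $2$, then $p\to r$ would not be backward, and (2) would give $u'(p,q,r)=0$. Hence, $p^\downarrow$ has no position, which means that $r\to p^\downarrow\to q$. Likewise, $q\to r^\uparrow\to p$. Thus, $p\to r$ is the only reversed arc of the face, and the face is cyclic in $\tau^*$.

Only $p\to r$ can be special. If it is, then Claim 2 gives a vertex of $S$ with position $1$ or $2$ with respect to $pqr$. By (2), we have $u'(p,q,r)=\mu(p,r)$, and so $u(p,q,r)=0$. ∎

Since $u'$ is a cocycle, there are either no exceptional faces or exactly two, whose terms cancel under $u'$. Note that $u=u'$ on any face without a special arc. Note also that $\tau$ is paired as soon as $u$ vanishes on two faces. We finish by considering how the special arcs are arranged.

**Case A:** Suppose that the special arcs are pairwise disjoint, so that each face contains at most one.

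If there are no exceptional faces, then $u=\delta\nu$ on $\tau$. Either this is zero, or the two faces containing a special arc cancel.

Otherwise, let $F$ and $F'$ be the exceptional faces. If neither contains a special arc, then their terms cancel. If both do, then $u$ vanishes on both, by Claim 3. Finally, suppose that $F$ contains a special arc $e$ and $F'$ contains none. The two faces which do not contain $e$ are $F'$ and a non-exceptional face $G$. The only edge disjoint from $e$ lies in $F'$, so $G$ contains no special arc. Hence, $u$ vanishes on $F$ and on $G$.

**Case B:** Suppose that two special arcs share a vertex $w$.

Their other endpoints $v$ and $v'$ are both antipodal to $w$, and so lie in one class. Let $z$ be the fourth vertex of $\tau$.

If $z$ lies in the class of $v$ or of $w$, then a face fails to be plain only when its classes alternate. A word of length four in two letters has at most two alternating subwords of length three, so two faces are plain.

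Otherwise, the only antipodal pairs are $\{v,w\}$ and $\{v',w\}$, and the face $\{v,v',z\}$ is plain. If $\{v,v',w\}$ is also plain, then we are done. We may therefore assume that $v\to w\to v'$, with $v\to v'$.

Both $v'$ and $v^\downarrow$ have position $2$ with respect to $vw$. In the tetrahedron $\{v,w,v',v^\downarrow\}$, the two faces containing $v'$ and $v^\downarrow$ are plain. Hence, $u(v,w,v')=\nu(v,w)$, and so

$$u'(v,w,v')=-\nu(w,v')\ne0.$$

Thus, $vwv'$ is exceptional. The plain face $\{v,v',z\}$ has no special arc, so it is not exceptional. The other exceptional face therefore contains exactly one special arc, and $u$ vanishes on it by Claim 3. It also vanishes on $\{v,v',z\}$.

In every case, $\tau$ is paired over $U$. ∎

*Proof of Theorem 5.3.* Take $U$ as in Proposition 5.7. The kernel of $C_2(X)\to Q(U)$ is generated by single triangles and by boundaries of tetrahedra. Each such boundary is a sum of two elements of the kernel of the form $\pm t\pm t'$, where $t$ and $t'$ are triangles. Hence, $Q(U)$ has a presentation in which every relation has the form $t=0$ or $t=\pm t'$. It is therefore a direct sum of copies of $\mathbb Z$ and $\mathbb Z/2$.

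It follows that $2\cdot\operatorname{Tors}H_2(X)$ lies in the kernel of the natural map $H_2(X)\to Q(U)$. This kernel is the image of $H_2(X_0\cup X[U])$. By Lemma 5.5, and since $X[U]$ has boundedly many triangles, it is generated by boundedly many elements. The same is then true of its subgroups. ∎

**Corollary 5.8.** *For every $m\ge3$, a wedge of more than $C$ copies of $M(\mathbb Z/m,2)$ is not realisable. In particular, Theorem 4.6 fails for simply connected complexes of dimension $3$.*

**Remark 5.9.** The constant $C$ comes from Ramsey's theorem and is presumably far from optimal. We do not know its least value, nor whether the number of summands $\mathbb Z/2$ in $H_2$ is also bounded.

## References

1. M. Adamaszek and J. Stacho. Complexity of simplicial homology and independence complexes of chordal graphs. *Comput. Geom.* 57 (2016).
2. J. A. Barmak. Star clusters in independence complexes of graphs. *Adv. Math.* 241 (2013).
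3. J. A. Barmak. Connectivity of ample, conic and random simplicial complexes. arXiv:2103.03952.
4. A. Björner, M. L. Wachs and V. Welker. Poset fiber theorems. *Trans. Amer. Math. Soc.* 357 (2005).
5. M. Burzio and D. C. Demaria. On simply disconnected tournaments. *Ars Combin.* 24A, 149–161.
6. T. Chaplin, H. A. Harrington and U. Tillmann. A notion of homotopy for directed graphs and their flag complexes. arXiv preprint (2024).
7. Z. Deniz. Topology of acyclic complexes of tournaments and coloring. *Appl. Algebra Engrg. Comm. Comput.* 26 (2015).
8. Z. Deniz. Sectionable tournaments: their topology and coloring. arXiv:2104.05839.
9. M. Farber. Large simplicial complexes: universality, randomness, and ampleness. arXiv:2301.07404.
10. D. Govc. Computing homotopy types of directed flag complexes. arXiv:2006.05333.
11. A. Hatcher. *Algebraic Topology*. Cambridge University Press (2002).
12. U. Nagel and V. Reiner. Betti numbers of monomial ideals and shifted skew shapes. *Electron. J. Combin.* 16 (2009).
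13. D. Quillen. Homotopy properties of the poset of nontrivial $p$-subgroups of a group. *Adv. Math.* 28 (1978).
14. M. W. Reimann et al. Cliques of neurons bound into cavities provide a missing link between structure and function. *Front. Comput. Neurosci.* 11 (2017).
15. F. Russold. The complexity of computing homology and homotopy groups of finite topological spaces. arXiv:2612.05892.
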